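\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\renewcommand{\P}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\nab}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\les}{\lesssim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Incompressible Schr\"odinger flow]{Global regularity and asymptotic behaviors of incompressible Schr\"odinger flow for small data in critical Sobolev spaces}
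\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The incompressible Schr\"odinger flow couples the Navier--Stokes equations to a transported Schr\"odinger map. Global regular solutions have been constructed in dimensions two and three for data that are small in weighted Sobolev spaces of high order.

We prove global regularity in every dimension $d\ge2$, with no weights and with smallness only in the critical space $\dot H^{d/2-1}\times\dot H^{d/2}$. In the plane this means small energy. For $d\ge3$ the solutions scatter, and the flow extends continuously to data of critical regularity. For $d=2$ we show that scattering fails for some arbitrarily small smooth data.
\end{abstract}

\maketitle

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\d_tu+u\cdot\nab u+\nab P=\De u-\div(\nab\phi\odot\nab\phi),\qquad \div u=0,\\
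&\d_t\phi+u\cdot\nab\phi=\phi\times\De\phi,\\
&(u,\phi)|_{t=0}=(u_0,\phi_0)
\end{aligned}\right.
\end{equation}
on $\R^d$, $d\ge2$. The unknowns are a velocity $u\in\R^d$, a pressure $P$ and a magnetization $\phi\in\S^2$. The matrix $\nab\phi\odot\nab\phi$ has entries $\d_a\phi\cdot\d_b\phi$. The system models a viscous ferromagnetic fluid without elasticity or Gilbert damping; see \cite{HZ,HSZ} for the background.

Without the fluid one has the Schr\"odinger map equation. Global regularity for small critical Sobolev data is due to Bejenaru--Ionescu--Kenig \cite{BIK} for $d\ge4$ and to Bejenaru--Ionescu--Kenig--Tataru \cite{BIKT} for $d\ge2$. For K\"ahler targets see Li \cite{Li}.

For \eqref{sys}, Huang \cite{H} obtained local solutions when $d=2,3$. Huang--Zhao \cite{HZ} proved global regularity for $d=3$, and scattering of $\nab\phi$ in $H^1$. Their data are small in $H^3\times H^4$ and in weighted norms defined by the rotation and scaling fields. Recently Huang--Sun--Zhao \cite{HSZ} proved global existence, scattering and sharp asymptotics for $d=2$. They assume smallness in $H^9\times H^{10}$ and in weighted spaces, and smallness of $u_0$ in $L^1$.

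\subsection{The main theorems}
Fix $Q\in\S^2$ and an orthonormal basis $v_\infty$, $w_\infty=Q\times v_\infty$ of $T_Q\S^2$. Let $H^\sigma_Q$ consist of the maps $\phi:\R^d\to\S^2$ with $\phi-Q\in H^\sigma$. Initial velocities are always divergence free. Set
\[ s=\tfrac d2-1,\qquad n_0=[\tfrac d2]+2. \]
The scaling $(u,\phi)\mapsto(\lambda u,\phi)(\lambda^2t,\lambda x)$ preserves the system and the quantity
\[ \ep:=\|(u_0,\nab\phi_0)\|_{\dot H^s}. \]

\begin{thm}[Global regularity and scattering]\label{T1}
Let $d\ge2$ and let $n\ge n_0$ be an integer. There is $\ep_0=\ep_0(d,n)>0$ such that, for all $(u_0,\phi_0)\in H^n\times H^{n+1}_Q$ with $\ep<\ep_0$, the system \eqref{sys} has a unique solution in $C([0,\infty);H^n\times H_Q^{n+1})$. It is smooth if the data lie in $H^\infty\times H^\infty_Q$. For $0\le\sigma\le n$ it satisfies
\begin{gather}
\sup_{t\ge0}\|(u,\nab\phi)(t)\|_{\dot H^\sigma}+\|\nab u\|_{L^2([0,\infty);\dot H^\sigma)}\les\|(u_0,\nab\phi_0)\|_{\dot H^\sigma},\label{bound}\\
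\lim_{t\to\infty}\big(\|u(t)\|_{L^\infty}+\|\phi(t)-Q\|_{W^{1,\infty}}\big)=0.\label{decay}
\end{gather}
If $d\ge3$, there is $\Psi_\infty\in H^n$ such that
\begin{equation}\label{scat}
\lim_{t\to\infty}\|\nab\phi-v_\infty\Re(e^{it\De}\Psi_\infty)-w_\infty\Im(e^{it\De}\Psi_\infty)\|_{H^n}=0.
\end{equation}
\end{thm}

\begin{thm}[Data of critical regularity]\label{T2}
Let $d\ge2$ and $(u_0,\phi_0)\in H^s\times H^{s+1}_Q$, with $\ep$ smaller than a constant depending on $d$. Then \eqref{sys} has a distributional solution in $C([0,\infty);H^s\times H^{s+1}_Q)$ satisfying \eqref{bound} for $0\le\sigma\le s$. If $d\ge3$, it is the unique limit of smooth solutions, and the solution map is continuous from $H^s\times H^{s+1}_Q$ to $C([0,T];H^s\times H^{s+1}_Q)$ for every $T<\infty$.
\end{thm}

The restriction $d\ge3$ in \eqref{scat} is necessary.

\begin{thm}[Failure of scattering in the plane]\label{T3}
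Let $d=2$, let $\phi_0\in H^\infty_Q$ have sufficiently small energy, and let
\[ u_0=\delta\,(\d_2,-\d_1)\frac{x_2}{\sqrt{1+|x|^2}\,\log(2+|x|^2)}\in H^\infty,\qquad 0<\|u_0\|_{L^2}\le\|\nab\phi_0\|_{L^2}. \]
Then \eqref{scat} fails for every $\Psi_\infty\in L^2$, even with $L^2$ in place of $H^n$.
\end{thm}

\begin{rem}
For $d=n=3$, Theorem \ref{T1} removes the weights from the theorem of \cite{HZ}. It lowers the smallness from $H^3\times H^4$ to $\dot H^{1/2}\times\dot H^{3/2}$, and it raises the scattering norm from $H^1$ to $H^3$. By scaling, the same theorem with a lower Sobolev index would contain large data regularity for the Navier--Stokes equations. We do not recover the vector field bounds or decay rates of \cite{HZ,HSZ}, which use localization. Uniqueness in Theorem \ref{T2} is left open for $d=2$.
\end{rem}

\subsection{Main ideas}
\emph{1. Only gradients of the drift are treated as errors.} Let $\psi$ represent $\nab\phi$ in the Coulomb gauge. Local smoothing controls the interaction in $u\cdot\nab\psi$ between frequencies $2^j\ll2^k$ only with a loss $2^{(k-j)/2}$. The sources in the balance laws for mass and momentum contain $\nab u$ instead of $u$, and this turns the loss into a gain. We therefore base the argument on these laws and on interaction Morawetz estimates.

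Such estimates originate in \cite{CKSTT}. The form used here follows Planchon--Vega \cite{PV}; see also \cite{CGT}. Smith \cite{S} and Dodson \cite{D} applied them to Schr\"odinger maps. The scheme of bootstrapping frequency localized balance laws together with translation invariant bilinear bounds comes from Ifrim--Tataru \cite{IT}.

\emph{2. The magnetic stress.} As in \cite{HSZ}, adding the connection $A$ to $u$ removes the stress from the fluid equation. Thus $u$ is a superposition of heat flows plus a parabolic singular integral of $A$.

\emph{3. Two dimensions.} Here we have no $L^4_{t,x}$ bound for $\psi$, only an $L^2_t\dot H^{1/2}$ bound for the dyadic densities. We measure sources against multipliers of $\dot H^{1/2}$, a class which contains the Morawetz weights. The null structure of the curvature puts the remaining coefficients in $L^2_t\dot H^{-1/2}$.

\subsection{Notations}
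Let $\gamma=\frac12$ if $d=2$ and $\gamma=0$ if $d\ge3$. Constants may depend on $d$ and $n$. We write $L^pL^q=L^p_tL^q_x$, and $\P$ is the Leray projection. Components carry superscripts $a,b$, summed when repeated, and $(f\wedge g)^{ab}=f^ag^b-f^bg^a$.

The Littlewood--Paley piece $f_k=P_kf$, $k\in\Z$, has Fourier support in $2^{k-1}\le|\xi|\le2^{k+1}$. We put $K_j(x)=2^{jd}(1+2^j|x|)^{-d-1}$. An \emph{average of translates} is an integral of space-time translates against a complex measure of mass $O(1)$. For example, $2^{-k}\nab f_k$ is an average of translates of $f_k$.

For nonnegative sequences, $p_k\preceq q_k$ means $p_k\les\sum_{l\ge k-C}2^{(k-l)/C}q_l$ for some $C=C(d)$. This relation is transitive. A positive sequence $\omega$ is \emph{admissible} if $1\le\omega_{k+1}/\omega_k\le2^{n+1}$. In that case $p_k\preceq q_k$ implies $\|\omega p\|_{\ell^2}\les\|\omega q\|_{\ell^2}$. We set $\|f\|_\omega^2=\sum_k\omega_k^2\|f_k\|_{L^2}^2$.

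\subsection{Outline}
Section 2 derives the gauged system. Section 3 proves the bilinear estimates and states the bootstrap proposition. Section 4 bounds the coefficients. Theorem \ref{T1} is proved in Section 5, and the other two theorems in Section 6.

\section{The differentiated equations}
Through the proof of Proposition \ref{boot}, $(u,\phi)\in C([0,T];H^\infty\times H^\infty_Q)$ is a solution with $\ep$ small. Given a unit tangent field $v$ along $\phi$, set $w=\phi\times v$, $R=(\phi,v,w)$ and, as in \cite{BIK,HZ},
\[ \psi^a=\d_a\phi\cdot v+i\d_a\phi\cdot w,\qquad A^a=\d_av\cdot w,\qquad D_a=\d_a+iA^a. \]
The index $0$ refers to time, while $\psi$ and $A$ denote the spatial parts. We have
\begin{equation}\label{curl}
D_a\psi^b=D_b\psi^a,\qquad F^{ab}:=\d_aA^b-\d_bA^a=\Im(\psi^a\bar\psi^b).
\end{equation}

\begin{lemma}[Coulomb gauge]\label{frame}
One can choose $v$ so that $\div A=0$, $\nab R\in C^1([0,T];H^\infty)$ and $\widehat A\in L^\infty$, with $A^0$ bounded and $(v,w,A^0)\to(v_\infty,w_\infty,0)$ as $|x|\to\infty$. At any time when $\|\nab\phi\|_{L^d}$ is small, and for any admissible $\omega$,
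\begin{equation}\label{equiv}
\|A\|_\omega\les\|\psi\|_\omega\approx\|\nab\phi\|_\omega\approx\|\nab R\|_\omega.
\end{equation}
\end{lemma}
\begin{proof}
Since $\R^d$ is contractible, $\phi_0$ has a smooth unit tangent field. Outside a large ball it differs from the normalized projection of $v_\infty$ to $T_{\phi_0}\S^2$ by a circle valued function. This function has a real lift: for $d=2$ its winding number is $\pm2\deg\phi_0$, which vanishes for small energy. Cutting off the lift gives a field with $v-v_\infty\in H^\infty$.

Extend it by $\d_tv=-(v\cdot\d_t\phi)\phi$, and then rotate by the angle
\[ \theta=-v\cdot w_\infty-\De^{-1}\div q,\qquad q=\nab v\cdot(w-w_\infty)\in C^1([0,T];L^1\cap H^\infty). \]
The new connection is $\P q$, and $\widehat\theta\in C^1([0,T];L^1)$. This proves the first assertion.

Let $\delta=\|\nab\phi\|_{L^d}$. From $A^b=\De^{-1}\d_aF^{ab}$ we get $\|A\|_{L^{d,\infty}}\les\delta^2$. Also, $\nab R$ is bilinear in $R$ and $(\psi,A)$. So for $f\in\{\psi,A,\nab R\}$, Bernstein's inequality gives
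\[ \|f_{\le k}\|_{L^\infty}\les\delta2^k,\qquad \|R_k\|_{L^{2d}}\les\delta2^{-k/2}. \]
We use the paraproduct decomposition, with $L^2\times L^{2d}$ and Bernstein's inequality for the high-high terms. It yields
\[ \|P_k(Rf)\|_{L^2}\preceq\|f_k\|_{L^2}+\delta\|\nab R_k\|_{L^2},\qquad \|A_k\|_{L^2}\preceq\delta\|\nab R_k\|_{L^2}. \]
The second bound uses $A=\P(\nab v\cdot w)$ and $\P(\nab v_{>k-3}\cdot w_{\le k-3})=-\P(v_{>k-3}\cdot\nab w_{\le k-3})$. Hence $\|\nab R\|_\omega\les\|\psi\|_\omega+\delta\|\nab R\|_\omega$ and $\|\psi\|_\omega\les\|\nab\phi\|_\omega+\delta\|\nab R\|_\omega$. This gives \eqref{equiv}.
\end{proof}

The map equation reads $\psi^0=-u^b\psi^b+iD_b\psi^b$. Applying $D_a$ and using \eqref{curl}, we find
\begin{equation}\label{psi}
(\d_t+B\cdot\nab-i\De+iV)\psi^a=-H^{ab}\psi^b,
\end{equation}
where
\[ B=u+2A,\qquad V=A^0+u\cdot A+|A|^2,\qquad H^{ab}=\d_au^b+F^{ab}. \]
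The time components of \eqref{curl} give
\begin{equation}\label{At}
\d_tA^a-\d_aA^0=-u^bF^{ba}+\d_b\Re(\psi^a\bar\psi^b)-\tfrac12\d_a|\psi|^2.
\end{equation}
Taking the divergence, we obtain
\begin{equation}\label{V}
V=\tfrac12|\psi|^2-\De^{-1}\d_a\d_b\Re(\psi^a\bar\psi^b)+U,\qquad U=\De^{-1}\d_a(u^bF^{ba})+u\cdot A+|A|^2.
\end{equation}
Adding \eqref{At} to the fluid equation and applying $\P$, we get
\[ \d_t(u+A)-\De u=G:=-\P(u\cdot\nab u+u^bF^{b\,\cdot}). \]
Therefore $u=h+\TT A$, with
\begin{equation}\label{h}
h=e^{t\De}(u_0+A(0))+\int_0^te^{(t-t')\De}G\,dt',\qquad \TT A=-A-\int_0^te^{(t-t')\De}\De A\,dt'.
\end{equation}
Functions are extended by zero outside their time interval. On $[0,T]$, the function $\TT f_j$ is then an average of translates of $f_j$. We write $Y=(u,A)$.

\section{Function spaces and the main proposition}
\subsection{Waves}
Define
\[ \|\mu\|_\NN=\sup\Big|\iint m\mu\,dxdt\Big|, \]
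where the supremum is over all $m$ with $|m|\le1$ such that multiplication by each $m(t)$ has norm at most $1$ on $\dot H^\gamma$. This norm is translation invariant. It equals the $L^1_{t,x}$ norm if $d\ge3$, and in general
\begin{equation}\label{N}
\|\mu\|_\NN\le\|\mu\|_{L^1L^1},\qquad \|\mu_1\mu_2\|_\NN\les\|\mu_1\|_{L^2\dot H^{-\gamma}}\|\mu_2\|_{L^2\dot H^\gamma}.
\end{equation}
The function $m=x/|x|$ is a multiplier of $\dot H^{1/2}(\R^2)$. This follows from the difference characterization of the norm, the bound $\int|m(x)-m(y)|^2|x-y|^{-3}dy\les|x|^{-1}$, and Hardy's inequality. Hence, in all dimensions,
\begin{equation}\label{weight}
\Big|\iint\Big(\frac{x}{|x|}*q\Big)\mu\,dxdt\Big|\les\|q\|_{L^\infty L^1}\|\mu\|_\NN.
\end{equation}

For a complex function $f$, put
\[ \rho=|f|^2,\qquad p=\Im(\bar f\nab f),\qquad S^{ab}=2\Re(\d_a\bar f\d_bf)-\tfrac12\d_a\d_b\rho. \]
A \emph{wave of frequency $2^k$} is a function $f\in C^1(J;L^2)$ on an interval $J$, with Fourier support in $2^{k-1}\le|\xi|\le2^{k+1}$, together with a real vector field $X$ and sources $\mu,\nu\in L^1L^1$ such that $\|X\|_{L^2L^\infty}\le1$ and
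\begin{equation}\label{laws}
\d_t\rho+\div(2p+X\rho)=\mu,\qquad \d_tp^a+\d_b(S^{ab}+X^bp^a)=\nu^a.
\end{equation}
Its \emph{size} $[f]$ is defined by
\[ [f]^2=\|f\|^2_{L^\infty L^2}+\|\mu\|_\NN+2^{-k}\|\nu\|_\NN. \]
A \emph{unit wave} has size at most $1$. Space-time translations preserve the size. Frequency localized free Schr\"odinger solutions are waves with $X,\mu,\nu=0$.

More generally, suppose $(\d_t+X\cdot\nab-i\De+iW)f=N$ with $\div X=0$ and $W$ real. Then \eqref{laws} holds with
\begin{equation}\label{sources}
\mu=2\Re(\bar fN),\qquad \nu^a=-\d_aX^bp^b-\rho\,\d_aW+\Im(\bar N\d_af+\bar f\d_aN).
\end{equation}

\subsection{Bilinear estimates}
\begin{lemma}\label{bil}
Let $f,g$ be unit waves of frequencies $2^k,2^l$ with $l\le k$, and let $j\in\Z$. Then
\begin{gather}
\|f\bar g\|_{L^2\dot H^\gamma}\les2^{\gamma k+sl+(l-k)/2},\label{B1}\\
\iint|f|^2\,(K_j*|g|^2)\,dxdt\les2^{(d-1)\min(j,l)-k}\qquad\text{if }l\le k-3.\label{B2}
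\end{gather}
For fixed $c>0$, the function $\Omega_j[f]=\int_0^\infty e^{-c4^jt}K_j*|f|^2dt$ satisfies
\begin{equation}\label{B3}
\|\Omega_j[f]\|_{L^1}\les4^{-j},\qquad\|\Omega_j[f]\|_{L^\infty}\les2^{(d-1)j-k}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{(i) The Morawetz inequality.} Let $\alpha(x)=|x|$, with derivatives $\alpha_a,\alpha_{ab}$. On the common time interval set
\[ I=\iint\alpha_a(x-y)\big(p_f^a(x)\rho_g(y)-\rho_f(x)p^a_g(y)\big)dxdy,\qquad \Gamma=\nab f(x)\bar g(y)+f(x)\nab\bar g(y). \]
Then $|I|\les2^k$. The fluxes $2p$ and $S$ contribute to $I'$ the integral of
\[ \alpha_{ab}(S_f^{ab}\rho_g+\rho_fS_g^{ab}-4p_f^ap_g^b). \]
After moving one derivative between $x$ and $y$, the terms containing $\nab^2\rho$ become $\alpha_{ab}\d_a\rho_f\d_b\rho_g$, which completes a square. Also $p_f\rho_g-\rho_fp_g=\Im(\bar f(x)g(y)\Gamma)$. Thus
\[ I'=\iint\alpha_{ab}(x-y)\Big\{2\Re(\Gamma^a\bar\Gamma^b)+(X_f^a(x)-X_g^a(y))\Im\big(\bar f(x)g(y)\Gamma^b\big)\Big\}dxdy+E. \]
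Here $E$ consists of the four terms obtained from $I$ by replacing one density by its source. By \eqref{weight}, $|\int E\,dt|\les2^k$.

The Hessian of $\alpha$ is nonnegative and $O(|x|^{-1})$. By Cauchy--Schwarz, the drift term is bounded by half of the square term plus
\[ C\|(X_f,X_g)\|_{L^\infty}^2\iint\frac{\rho_f(x)\rho_g(y)}{|x-y|}dxdy\les2^k\|(X_f,X_g)\|_{L^\infty}^2. \]
The last step uses $\|\rho_f\|_{L^1}\le1$ and $\|\rho_f\|_{L^\infty}\les2^{kd}$. Integration in time gives
\begin{equation}\label{Mor}
\iiint\alpha_{ab}(x-y)\Re(\Gamma^a\bar\Gamma^b)\,dxdydt\les2^k.
\end{equation}

\emph{(ii) The case $l\le k-3$.} Write $g^z=g(\cdot-z)$, so that $\Gamma(x,x-z)=\nab_x(f\overline{g^z})$. Translating $g$, we may replace $\alpha$ in \eqref{Mor} by $\alpha(\cdot-z_0)$. Given a ball of radius $r$, take two points $z_0$ at distance $10r$ from its center, in orthogonal directions. The sum of the two Hessians is $\gtrsim r^{-1}\mathrm{Id}$ on the ball. Since $f\overline{g^z}$ has frequency at least $2^{k-2}$, we get
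\[ \int_{|z-z_1|<r}\|f\overline{g^z}\|_{L^2L^2}^2dz\les r2^{-k}\qquad(z_1\in\R^d,\ r>0). \]
Summing over dyadic $r\ge2^{-j}$ bounds the left side of \eqref{B2} by $2^{(d-1)j-k}$. As $|g|^2\les K_l*|g|^2$, it follows that $\sup_z\|f\overline{g^z}\|^2_{L^2L^2}\les2^{(d-1)l-k}$. This proves \eqref{B2}, and also \eqref{B1} in this case.

\emph{(iii) The case $l\ge k-2$.} We have $\alpha_{ab}(x)=c_d\int_{\S^{d-1}}\theta^a\theta^b\delta_0(x\cdot\theta)d\theta$. So \eqref{Mor} controls the integral in $(t,\theta,r)$ of $\|\theta\cdot\Gamma\|^2_{L^2(\Pi\times\Pi)}$, where $\Pi=\{x\cdot\theta=r\}$.

On $L^2(\Pi)$ the kernel $\theta\cdot\Gamma$ has rank at most two, and its trace is $\d_r\int_\Pi f\bar g$. Hence
\[ \Big|\d_r\int_\Pi f\bar g\Big|^2\le2\|\theta\cdot\Gamma\|^2_{L^2(\Pi\times\Pi)}. \]
Plancherel's formula for the Radon transform now gives $\|f\bar g\|_{L^2\dot H^{(3-d)/2}}\les2^{k/2}$. Since $\gamma\ge(3-d)/2$ and $f\bar g$ has frequency $\les2^k$, this implies \eqref{B1}.

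\emph{(iv) Proof of \eqref{B3}.} The first bound follows from $\|f\|_{L^\infty L^2}\le1$, and so does the second if $j\ge k-2$. Otherwise, take a free unit wave $g$ of frequency $2^j$ with $|g|\gtrsim2^{jd/2}$ on a cylinder of duration $\approx4^{-j}$ and radius $\approx2^{-j}$. By (ii), $2^{jd}\iint|f|^2\les2^{(d-1)j-k}$ on every translate of this cylinder. Summing over a covering completes the proof.
\end{proof}

\subsection{The main bootstrap proposition}
Set
\[ \LL_kg=(B_{<k-10}\cdot\nab+iV_{<k-10})P_kg-P_k(B\cdot\nab g+iVg). \]
By \eqref{psi},
\begin{equation}\label{para}
(\d_t+B_{<k-10}\cdot\nab-i\De+iV_{<k-10})\psi_k=N_k:=\LL_k\psi-P_k(H\psi).
\end{equation}
We equip each component of $\psi_k$ with the drift $B_{<k-10}$ and the sources \eqref{sources}. With all norms taken on $[0,T]$, define
\begin{gather*}
e_k=\max_a[\psi^a_k],\qquad c_k=e_k+2^k\|Y_k\|_{L^2L^2},\qquad a_k=\|P_k(u,A,\psi)(0)\|_{L^2},\\
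\eta=\ep+\|2^{sk}c_k\|_{\ell^2}+\|Y\|_{L^2L^\infty}.
\end{gather*}
Since $\psi\in C^1([0,T];H^\infty)$ and
\[ \|N_k\|_{L^2}\les\|P_k(\d_t-i\De)\psi\|_{L^2}+(2^k\|B\|_{L^\infty}+\|V\|_{L^\infty})\|\psi_k\|_{L^2}, \]
the norm $\|\omega c\|_{\ell^2}$ is finite for every admissible $\omega$. By \eqref{N} and dominated convergence, $\eta$ is continuous in $T$. By \eqref{equiv}, it is $O(\ep)$ at $T=0$.

\begin{prop}[Bootstrap proposition]\label{boot}
There is $\eta_0(d,n)>0$ such that $\eta\le\eta_0$ implies $\eta\les\ep$ and, for every admissible $\omega$,
\begin{equation}\label{apriori}
\|\omega c\|_{\ell^2}+\sup_{t\in[0,T]}\|(u,\nab\phi)(t)\|_\omega\les\|(u_0,\nab\phi_0)\|_\omega.
\end{equation}
\end{prop}

From now on we assume $\eta\le\eta_0$, so the $\psi_k^a$ are waves. The symbol $\tilde c_k$ denotes a sequence with $\tilde c_k\preceq c_k$. The symbol $\beta_k$ denotes a nonnegative sequence with $\|\beta\|_{\ell^2}\les\eta$. Both may change from line to line. For instance,
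\[ 2^{sk}(a_k+\tilde c_k)\le\beta_k,\qquad\sum_m2^{-|m-k|/2}2^{sm}e_m\le\beta_k. \]

\section{Bounds for the velocity field and the connection}
\begin{lemma}\label{prod}
We have $\|G\|_{L^1\dot H^s}\les\eta^2$ and
\[ \|G_k\|_{L^1L^2}+2^k\|U_k\|_{L^1L^2}+\|\nab\wedge\psi_k\|_{L^2L^2}\le\eta\tilde c_k. \]
\end{lemma}
\begin{proof}
Both $G$ and $\nab U$ are obtained from products $Y\nab Y$ by multipliers of order zero. By \eqref{curl}, $\nab\wedge\psi=-iA\wedge\psi$. At fixed time, the paraproduct decomposition gives
\begin{align*}
\|P_k(Y\nab Y)\|_{L^2}&\preceq(\|Y\|_{L^\infty}+\|\nab Y\|_{\dot H^s})\|\nab Y_k\|_{L^2},\\
\|P_k(A\wedge\psi)\|_{L^2}&\preceq\|A\|_{L^\infty}\|\psi_k\|_{L^2}+\|\psi\|_{\dot H^s}\|\nab A_k\|_{L^2}.
\end{align*}
Here low frequency factors are placed in $L^\infty$. High-high products at frequency $2^l$ are placed in $L^1$, and they gain $2^{(k-l)d/2}$ by Bernstein's inequality. It remains to integrate in time.
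\end{proof}

We split the quadratic terms according to their largest input frequency:
\[ \psi\otimes\bar\psi=\sum_l\Theta_{[l]},\qquad\Theta_{[l]}=\psi_l\otimes\bar\psi_{\le l}+\psi_{<l}\otimes\bar\psi_l. \]
Let $A_{[l]}$ and $V_{[l]}$ be the contributions of $\Theta_{[l]}$ to $A^b=\De^{-1}\d_a\Im(\psi^a\bar\psi^b)$ and to $V-U$ in \eqref{V}. Put $Y_{[l]}=(\TT A_{[l]},A_{[l]})$. These functions have frequency at most $2^{l+2}$, and
\begin{equation}\label{split}
Y=(h,0)+\sum_lY_{[l]},\qquad V=U+\sum_lV_{[l]}.
\end{equation}
We also need the translation invariant norm
\[ \|q\|_{\MM_k}=\sup\Big\{\iint|q||g|^2dxdt:\ g\text{ a unit wave of frequency }2^{k'},\ |k'-k|\le2\Big\}. \]

\begin{lemma}[The quadratic parts]\label{quad}
We have
\begin{equation}\label{Q1}
\|V_{[l]}\|_{L^2\dot H^\gamma}+2^l\|Y_{[l]}\|_{L^2\dot H^\gamma}\le2^{\gamma l}\beta_l\tilde c_l\le2^{(\gamma-s)l}\beta_l^2.
\end{equation}
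If $|l-k|\ge20$ and $j\le\min(k+10,l+3)$, then
\begin{equation}\label{Q2}
\|P_jV_{[l]}\|_{\MM_k}+2^j\|P_jY_{[l]}\|_{\MM_k}\le2^{j-k}2^{2s(j-l)}\beta_l^2.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{B1}, $\sum_{m\le l}\|\psi_l\otimes\bar\psi_m\|_{L^2\dot H^\gamma}\le2^{\gamma l}\beta_le_l$. This bounds $V_{[l]}$. Since $\TT$ is bounded on $L^2\dot H^\gamma$, for $Y_{[l]}$ it suffices to estimate in $L^2\dot H^{\gamma-1}$ the function
\[ \Im\Theta_{[l]}=\sum_{m<l}\Im(\psi_l\wedge\bar\psi_m)+\tfrac12\Im(\psi_l\wedge\bar\psi_l). \]
The terms with $m\le l-3$ have frequency $\approx2^l$, so the preceding bound applies to them. For $m\ge l-2$, put $\zeta=\De^{-1}\div\psi_l$ and write
\[ \psi_l\wedge\bar\psi_m=\nab\wedge(\zeta\bar\psi_m)-\zeta\,\nab\wedge\bar\psi_m+(\psi_l-\nab\zeta)\wedge\bar\psi_m. \]
As $2^l\zeta$ is an average of translates of $\psi_l$, \eqref{B1} bounds the first term by $2^{(\gamma-1)l}\beta_le_l$.

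Next, $\|\psi_l-\nab\zeta\|_{L^2}\les2^{-l}\|\nab\wedge\psi_l\|_{L^2}$. By Lemma \ref{prod}, the other two terms have $L^2L^1$ norm at most $2^{-l}(e_l+e_m)\tilde c_l$. Because $\gamma-1+d/2=\gamma+s>0$, a function $q$ of frequency $\les2^l$ satisfies $\|q\|_{\dot H^{\gamma-1}}\les2^{(\gamma+s)l}\|q\|_{L^1}$. This proves \eqref{Q1}.

The functions $P_jV_{[l]}$ and $2^jP_jY_{[l]}$ are averages of translates of $P_j\Theta_{[l]}$. If $j\le l-3$, only the products $\psi_l\otimes\bar\psi_m$ with $m\ge l-2$, and their adjoints, contribute. So in every case $l$ and $m$ both differ from $k$ by at least $18$. Cauchy--Schwarz and \eqref{B2} give
\[ \|P_j(\psi_l\otimes\bar\psi_m)\|_{\MM_k}\les\|K_j*(|\psi_l||\psi_m|)\|_{\MM_k}\les2^{-k}2^{(s+\frac12)(j+\min(j,m))}e_le_m. \]
Sum over $l-2\le m\le l$ if $j\le l-3$, and over all $m\le l$ otherwise. This gives \eqref{Q2}.
\end{proof}

\begin{lemma}[The velocity]\label{vel}
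We have
\begin{gather}
2^j\|h_j\|_{\MM_k}\les2^{(j-k)/2}2^{sj}(a_j+\eta\tilde c_j),\label{H1}\\
\|(h_k,u_k+A_k)\|_{L^\infty L^2}+2^k\|(h_k,Y_k)\|_{L^2L^2}\les a_k+\eta\tilde c_k,\qquad\|Y\|_{L^2L^\infty}\les\ep+\eta^2.\label{H2}
\end{gather}
\end{lemma}
\begin{proof}
For $q\in L^2$ we have $|e^{t\De}q_j|\les e^{-c4^jt}K_j*|q_j|$. If $g$ is a unit wave of frequency $\approx2^k$, then \eqref{B3} gives
\[ \int_0^\infty\!\!\int|e^{t\De}q_j||g|^2\les\|q_j\|_{L^2}\|\Omega_j[g]\|_{L^2}\les2^{(s-\frac12)j-\frac k2}\|q_j\|_{L^2}. \]
Now \eqref{H1} follows from \eqref{h}, time translation invariance and Lemma \ref{prod}.

The bounds for $h_k$ in \eqref{H2} are the energy estimate for the heat equation. By \eqref{Q1},
\[ 2^k\sum_l\|P_kY_{[l]}\|_{L^2L^2}\les\sum_{l\ge k-3}2^{(1-\gamma)(k-l)}\beta_l\tilde c_l\le\eta\tilde c_k. \]
Moreover $\|u_k+A_k-h_k\|_{L^\infty L^2}\les2^k\|A_k\|_{L^2L^2}$. This proves the first part of \eqref{H2}.

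Bernstein's inequality and \eqref{Q1} give $\|Y_{[l]}\|_{L^2L^\infty}\les\beta_l^2$, which sums to $O(\eta^2)$. Finally,
\[ \|e^{t\De}q\|_{L^2L^\infty}^2\les\sum_{j,j'}2^{-|j-j'|}\|q_j\|_{\dot H^s}\|q_{j'}\|_{\dot H^s}\les\|q\|_{\dot H^s}^2. \]
Hence $\|h\|_{L^2L^\infty}\les\ep+\|G\|_{L^1\dot H^s}\les\ep+\eta^2$.
\end{proof}

\section{Proof of Proposition \ref{boot} and Theorem \ref{T1}}
\begin{lemma}[The sources]\label{tri}
Let $f,g$ be unit waves of frequencies $2^k,2^{k'}$. Put $k_-=\min(k,k')$ and $k_+=\max(k,k')$.

\emph{(i)} If $|k-k'|\le2$ and $q$ is an average of translates of $\nab Y_{\le k+10}$ or of $2^{-k}\nab V_{\le k+10}$, then $\|qg\bar f\|_\NN\les\eta$.

\emph{(ii)} We have
\[ \|\bar f\LL_kg\|_\NN+\|\bar fP_k(Hg)\|_\NN\les\begin{cases}\eta,&|k-k'|\le2,\\ 2^{sk_--|k-k'|/2}\,\tilde c_{k_+},&|k-k'|\ge3.\end{cases} \]
In particular, the left side is always $O(\eta2^{-|k-k'|/2})$.
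\end{lemma}
\begin{proof}
(i) By translation invariance we may take $q=\nab Y_{\le k+10}$ or $q=2^{-k}\nab V_{\le k+10}$. Insert \eqref{split}, and let $q'$ be the contribution of the terms with $|l-k|<20$. Since $1-2\gamma\ge0$, \eqref{Q1} and \eqref{B1} give
\[ \|q'\|_{L^2\dot H^{-\gamma}}\les2^{-(\gamma+s)k}\eta^2,\qquad\|g\bar f\|_{L^2\dot H^\gamma}\les2^{(\gamma+s)k}. \]
For the rest we use \eqref{H1}, \eqref{Q2} and $\|U_j\|_{\MM_k}\le\|U_j\|_{L^1L^\infty}\les\eta^2$. They give
\[ \|(q-q')g\bar f\|_{L^1L^1}\le\|q-q'\|_{\MM_k}\les\sum_{j\le k+10}\Big(2^{(j-k)/2}\eta+2^{j-k}\eta^2+2^{j-k}\sum_l\beta_l^2\Big)\les\eta. \]
Now apply \eqref{N}.

(ii) If $|k-k'|\le2$, then
\[ \LL_kg=[B_{<k-10}\cdot\nab+iV_{<k-10},P_k]g-\sum_{j=k-10}^{k+5}P_k(B_j\cdot\nab g+iV_jg). \]
If $\varphi_k$ is the kernel of $P_k$, we have
\[ [q,P_k]g(x)=\int_0^1\!\!\int\varphi_k(y)\,y\cdot\nab q(x-\tau y)\,g(x-y)\,dyd\tau. \]
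Thus $\LL_kg$ is an average of products of a coefficient as in (i) with a translate of $g$. So is $P_k(Hg)=P_k(H_{\le k+10}g)$, and (i) applies.

Let $|k-k'|\ge3$. Then $\LL_kg=-P_k(\div(Bg)+iVg)$, and only coefficient frequencies $2^j$ with $|j-k_+|\le2$ contribute. Put $\lambda=2^{sk_--|k-k'|/2}$. By translation invariance it suffices to show
\[ \iint(2^j|Y_j|+|V_j|)|g||f|\,dxdt\le\lambda\tilde c_{k_+}. \]
By \eqref{B1} and Bernstein's inequality, $\|g\bar f\|_{L^2L^2}\les\lambda$ and $\|g\bar f\|_{L^\infty L^2}\les2^{k_+}\lambda$. The first bound handles $2^jY_j$ and, by \eqref{Q1}, the terms $P_jV_{[l]}$ with $l\le j+10$. The second handles $U_j$, by Lemma \ref{prod}.

For $l>j+10$ we have $|P_jV_{[l]}|\les\sum_{m=l-2}^lK_j*(|\psi_l||\psi_m|)$. Pair $\psi_l$ with $f$ and $\psi_m$ with $g$. Cauchy--Schwarz and \eqref{B2} yield
\[ \iint|P_jV_{[l]}||g||f|\les\sum_{m=l-2}^l2^{(s+\frac12)(k+k')-l}e_le_m\les\lambda\eta\,2^{(s+1)(k_+-l)}e_l. \]
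The sum over $l$ is at most $\lambda\tilde c_{k_+}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boot}]
Apply Lemma \ref{tri}(ii) to the components of $\psi_{k'}$ and sum in $k'$. Since $2^{sk_-}e_{k'}\le\eta$, we obtain
\begin{equation}\label{Nk}
\|\bar fN_k\|_\NN\le\eta\tilde c_k\qquad\text{for every unit wave $f$ of frequency }2^k.
\end{equation}
The functions $2^{-k}\nab\psi_k$ and $2^{-k}\nab N_k$ are averages of translates of $\psi_k$ and $N_k$. By \eqref{sources}, \eqref{Nk} and Lemma \ref{tri}(i), the sources of $\psi_k$ satisfy
\begin{equation}\label{mu}
\|\mu_k\|_\NN+2^{-k}\|\nu_k\|_\NN\le\eta e_k\tilde c_k.
\end{equation}
The change in $\|\psi_k(t)\|^2_{L^2}$ is bounded by $\|\mu_k\|_\NN$. Hence $e_k^2\les a_k^2+\eta e_k\tilde c_k$. Together with \eqref{H2}, this gives
\[ c_k\les a_k+\eta\tilde c_k. \]
For small $\eta_0$ we deduce $\|\omega c\|_{\ell^2}\les\|\omega a\|_{\ell^2}\les\|(u_0,\nab\phi_0)\|_\omega$.

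The choice $\omega_k=2^{sk}$ and \eqref{H2} give $\eta\les\ep+\eta^2$, so $\eta\les\ep$. Finally, $\|\nab\phi(t)\|_{L^d}\les\|\psi(t)\|_{\dot H^s}\les\eta$, so \eqref{equiv} holds at all times. With \eqref{H2} it gives the rest of \eqref{apriori}.
\end{proof}

\begin{prop}[Variation of the profile]\label{var}
Let $d\ge3$, assume $\eta\le\eta_0$, and put $\Psi=e^{-it\De}\psi$. For every increasing sequence $(t_m)$ in $[0,T]$,
\[ \sum_m\|\Psi_k(t_{m+1})-\Psi_k(t_m)\|^2_{L^2}\le C_k, \]
where $C_k$ depends only on $k$, $d$, $n$ and a bound for $\|(u_0,\nab\phi_0)\|_{L^2}$.
\end{prop}
\begin{proof}
Constants in this proof have the same dependence as $C_k$. By \eqref{apriori} with $\omega=1$, the sequences $a_j,\tilde c_j$ are bounded, and $\|G\|_{L^1L^2}\les\|Y\|_{L^2L^\infty}\|\nab Y\|_{L^2L^2}\les1$.

Let $f=e^{it\De}f_0$ be a free unit wave of frequency $2^k$. We claim that
\begin{equation}\label{weakvar}
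\int_0^T|\langle\d_t\Psi_k,f_0\rangle|\,dt\les1.
\end{equation}
By duality, \eqref{weakvar} bounds $\|\sum_m\pm(\Psi_k(t_{m+1})-\Psi_k(t_m))\|_{L^2}$ for all choices of signs. Averaging the square over the signs then proves the proposition.

Recall that $\NN=L^1_{t,x}$ here. By \eqref{para} and \eqref{Nk}, it suffices to bound
\[ \iint(|Y_{<k-10}|+|V_{<k-10}|)|g||f|\,dxdt \]
for unit waves $g$ of frequency $2^k$. Insert \eqref{split}. The terms with $|l-k|<20$ are bounded by \eqref{Q1} and \eqref{B1}, since $\gamma=0$. The other quadratic terms are summable in $j$ and $l$ by \eqref{Q2}, since $s>0$. Also $\|U_j\|_{L^1L^\infty}\les2^{sj}$ is summable over $j<k$. By \eqref{H1}, $\|h_j\|_{\MM_k}\les2^{(s-1/2)j}$, which is summable if $d\ge4$.

It remains to treat $h$ when $d=3$. By \eqref{h} and time translation, we need only consider $e^{t\De}q$ with $q\in L^2$. Put $\Phi=\int_\R|f|^2dt$ and $\Omega=\sum_{j<k}K_j*\Omega_j[g]$. By Cauchy--Schwarz,
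\[ \sum_{j<k}\int_0^\infty\!\!\int|e^{t\De}q_j||g||f|\les\sum_{j<k}\int|q_j|\,\Omega_j[g]^{1/2}(K_j*\Phi)^{1/2}dx\les\|q\|_{L^2}\Big(\int\Omega\Phi\,dx\Big)^{1/2}. \]
By \eqref{B3}, the terms of $\Omega$ with $j\le j_0$ sum to $O(4^{j_0})$ in $L^\infty$, and the others sum to $O(4^{-j_0})$ in $L^1$. This holds for every $j_0$, so $\|\Omega\|_{L^{2,\infty}}\les1$.

We now use the Lorentz space form of the Stein--Tomas theorem \cite[Theorem 1.1]{BS}. Its dual statement for the sphere is
\[ \|\widehat{\varphi\,d\sigma}\|_{L^{4,2}(\R^3)}\les\|\varphi\|_{L^2(\S^2)}. \]
The time Fourier transform $\tilde f(\tau,\cdot)$ is an extension of $\widehat f_0$ from a sphere of radius $\approx2^k$. Plancherel's theorem in $t$ and polar coordinates give
\[ \int\Omega\Phi\,dx\les\|\Omega\|_{L^{2,\infty}}\int\|\tilde f(\tau)\|^2_{L^{4,2}}d\tau\les\|f_0\|_{L^2}^2. \]
This proves \eqref{weakvar}.
\end{proof}

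Local existence is due to Huang \cite{H} for $d=2,3$. We indicate why the standard energy argument, as in Ding--Wang \cite{DW}, works in every dimension.

\begin{prop}[Local solutions]\label{local}
Data in $H^\infty\times H^\infty_Q$ generate a solution in this class, which continues as long as $\|(u,\nab\phi)\|_{H^{n_0}}$ stays bounded. The norm $\|\phi-Q\|_{L^2}$ is conserved. Solutions bounded in $C([0,T];H^{n_0}\times H^{n_0+1}_Q)$ depend on their data in a Lipschitz manner in $L^2\times H^1$.
\end{prop}
\begin{proof}
Add $\kappa(\De\phi+|\nab\phi|^2\phi)$, $0<\kappa\le1$, to the map equation. The resulting system is strongly parabolic, preserves $|\phi|=1$, and has local smooth solutions. Let $\mathbf D$ be the covariant derivative along $\phi$, and set
\[ E_m=\|u\|^2_{H^m}+\sum_{r\le m}\|\mathbf D^r\nab\phi\|_{L^2}^2. \]
The operator $\mathbf D_t+u\cdot\mathbf D-(\kappa+\phi\times)\mathbf D_b\mathbf D_b$, applied to $\mathbf D^r\nab\phi$, produces only contractions of
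\[ \nab^{r_1+1}u\otimes\mathbf D^{r_2}\nab\phi\qquad\text{and}\qquad\mathbf D^{r_1}\nab\phi\otimes\mathbf D^{r_2}\nab\phi\otimes\mathbf D^{r_3}\nab\phi, \]
where the orders $r_1,r_2,\dots$ add up to $r$. Apply the Gagliardo--Nirenberg inequalities for sections, and absorb $\|\nab u\|_{H^m}$ with the viscosity. Uniformly in $\kappa$, this gives
\[ E_m'+\|\nab u\|^2_{H^m}\le C_m(1+\|u\|_{W^{1,\infty}}^2+\|\nab\phi\|_{L^\infty}^2)E_m\le C_m'(1+E_{n_0})E_m. \]
For $m\ge n_0$, bounds on $E_m$ and on $\|(u,\nab\phi)\|_{H^m}$ imply each other. Letting $\kappa\to0$ gives existence and the continuation criterion. Pairing the map equation with $\phi-Q$ gives the conservation law.

The difference $(\delta u,\delta\phi)$ of two solutions $(u,\phi)$ and $(u',\phi')$ satisfies
\[ (\d_t+u\cdot\nab)\delta\phi=\phi\times\De\delta\phi+\delta\phi\times\De\phi'-\delta u\cdot\nab\phi'. \]
Pair this with $(1-\De)\delta\phi$, and pair the difference of the fluid equations with $\delta u$. The top order term vanishes. We have $\|\delta\phi\times\De\phi'\|_{H^1}\le C\|\delta\phi\|_{H^1}$ because $n_0-1>d/2$, and $\nab\delta u$ is absorbed by the viscosity. Gronwall's inequality gives the Lipschitz bound.
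\end{proof}

We shall use the following elementary fact. If a sequence converges in $H^\sigma$, where $0\le\sigma\le n$, then it is bounded in $\|\cdot\|_\omega$ for some admissible $\omega$ with
\begin{equation}\label{tight}
\omega_k=1\quad(k\le0),\qquad2^{-\sigma k}\omega_k\to\infty\quad(k\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
For smooth data, Proposition \ref{boot} and the continuity of $\eta$ give \eqref{apriori} on the whole lifespan. By Proposition \ref{local} the solution is global. Estimate \eqref{B1} with $f=g$ and Bernstein's inequality give $\|\psi_k\|_{L^4L^\infty}\les2^{(s+1/2)k}e_k$. Since $0<s+\frac12<n$, we get
\begin{equation}\label{L4}
\|u\|_{L^2L^\infty}+\|\nab\phi\|_{L^4L^\infty}\les\|(u_0,\nab\phi_0)\|_{H^n}.
\end{equation}

Approximate general data in $H^n\times H^{n+1}_Q$ by smooth data, and choose $\omega$ as in \eqref{tight} with $\sigma=n$. By Proposition \ref{local} and \eqref{apriori}, the solutions converge in $C([0,T];H^n\times H^{n+1}_Q)$ for every $T$. The limit is the unique solution. It satisfies \eqref{bound}, \eqref{L4} and $\sup_t\|\nab\phi(t)\|_\omega<\infty$.

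The equations bound $\d_t(u,\phi)$ in $L^\infty L^2$. By interpolation, $(u,\nab\phi)$ is uniformly continuous in time with values in $L^\infty$. Hence \eqref{L4} and the conservation of $\|\phi-Q\|_{L^2}$ imply \eqref{decay}.

Now let $d\ge3$, and put $z=\phi\cdot(v_\infty+iw_\infty)$ and $Z=e^{-it\De}\nab z$. For smooth solutions, splitting the kernel $|x|^{1-d}$ gives
\[ \|A\|_{L^\infty}\les\|\psi\|_{L^2}^{2/d}\|\psi\|_{L^\infty}^{2-2/d},\qquad\|R-(Q,v_\infty,w_\infty)\|_{L^\infty}\les\|\nab R\|_{L^2}^{2/d}\|\nab R\|_{L^\infty}^{1-2/d}. \]
Thus $\|\nab z-\psi\|_{L^2}\le C\|\nab\phi\|_{L^\infty}^{1/3}$, where $C$ depends on the $H^n$ bound. By Proposition \ref{var},
\[ \Big(\sum_m\|Z_k(t_{m+1})-Z_k(t_m)\|_{L^2}^2\Big)^{1/2}\le C_k^{1/2}+C\sum_m\|\nab\phi(t_m)\|_{L^\infty}^{1/3}. \]
For finite sequences of times this inequality passes to the limit solution.

If $Z_k(t)$ were not Cauchy as $t\to\infty$, then by \eqref{decay} we could choose times for which the left side diverges and the right side stays bounded. So each $Z_k$ converges in $L^2$. The low frequencies of $Z$ are uniformly small by the bound on $\|z\|_{L^2}$. The high frequencies are uniformly small in $H^n$ by the bound on $\|\nab\phi\|_\omega$. Hence $Z(t)$ converges in $H^n$ to some $\Psi_\infty$.

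Finally, $Q\cdot\nab\phi=(Q-\phi)\cdot\nab\phi$ tends to zero in $L^2$ and is bounded in $\|\cdot\|_\omega$. It therefore tends to zero in $H^n$, and \eqref{scat} follows.
\end{proof}

\section{Proof of Theorems \ref{T2} and \ref{T3}}
For Theorem \ref{T2} we estimate the linearized flow along paths of data, as is done for Schr\"odinger maps in \cite{BIKT}. We take $n=n_0$.

\begin{lemma}\label{lin}
Let $d\ge3$. Consider a smooth path of data in $H^\infty\times H^\infty_Q$ along which $\ep$ is small, and denote the derivative in its parameter $\lambda$ by a dot. On $[0,T]$,
\[ \|\dot\phi\|_{L^\infty L^2}+\|\dot u\|_{L^2L^2}\les\|\dot\phi_0\|_{L^2}+T^{1/2}\|\dot u_0\|_{L^2}. \]
\end{lemma}
\begin{proof}
We first check differentiability. By Proposition \ref{local} and interpolation, first differences of step $\tau$ in $\lambda$ are $O(\tau^{9/10})$ in every Sobolev norm. Second differences solve the linearized system with a source $O(\tau^{9/5})$. The same energy estimate and interpolation show that they are $O(\tau^{3/2})$ in every Sobolev norm. So the solutions are $C^1$ in $\lambda$. So are the frames, if in Lemma \ref{frame} we transport first in $\lambda$ and then in $t$.

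Put $\chi=\dot\phi\cdot v+i\dot\phi\cdot w$. The computations leading to \eqref{curl} and \eqref{psi} give
\[ \dot A=\P\Im(\chi\bar\psi),\qquad(\d_t+B\cdot\nab-i\De+iV)\chi=-H'\cdot\psi,\qquad H'=\dot u+\Im(\chi\bar\psi). \]
Regard $\chi_k$ as a wave as in \eqref{para}, and let $M^2=\sum_k[\chi_k]^2$, which is finite. By \eqref{B1}, $\|\psi\bar f\|_{L^2L^2}\le\beta_k$ for unit waves $f$ of frequency $2^k$. In particular $\|\chi\bar\psi\|_{L^2L^2}\les\eta M$. Lemma \ref{tri} and \eqref{sources} then give
\[ [\chi_k]\les\|\chi_k(0)\|_{L^2}+\eta\sum_{k'}2^{-|k-k'|/2}[\chi_{k'}]+\beta_k\|H'\|_{L^2L^2}. \]
Hence $M\les\|\dot\phi_0\|_{L^2}+\eta\|\dot u\|_{L^2L^2}$.

Next we use $L^{2d/(d+2)}\subset\dot H^{-1}$ and $Y\nab\dot Y=\nab(Y\dot Y)-\dot Y\nab Y$. They give $\|\dot A(0)\|_{\dot H^{-1}}\les\eta M$ and
\[ \|\dot G\|_{L^1\dot H^{-1}}\les(\|Y\|_{L^2L^\infty}+\|\nab Y\|_{L^2L^d})\|\dot Y\|_{L^2L^2}\les\eta\|\dot Y\|_{L^2L^2}. \]
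Differentiating \eqref{h}, we find $\|\dot Y\|_{L^2L^2}\les T^{1/2}\|\dot u_0\|_{L^2}+\eta M+\eta\|\dot Y\|_{L^2L^2}$. The lemma follows since $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\pi(y)=y/|y|$. Since $\dot H^{d/2}\subset\mathrm{BMO}$, the map $e^{\tau\De}\phi_0$ stays within $O(\ep)$ of $\S^2$. By the standard composition estimates in $H^{d/2}\cap L^\infty$, the maps $\pi(e^{\tau\De}\phi_0)\in H^\infty_Q$ have $\dot H^{d/2}$ norm $O(\ep)$, and they converge to $\phi_0$ in $H^{d/2}_Q$ as $\tau\to0$.

Take any smooth data $(u_0^m,\phi_0^m)$ converging to $(u_0,\phi_0)$ in $H^s\times H^{s+1}_Q$. By \eqref{tight} and \eqref{apriori}, the high frequency tails of $(u^m,\nab\phi^m)$ are small in $H^s$, uniformly in $m$ and $t$. By the equations, $P_{\le k}(u^m,\phi^m-Q)$ is uniformly Lipschitz in time with values in $L^2$, for each $k$. So a subsequence converges in $C_{\rm loc}([0,\infty);L^2_{\rm loc}\times H^1_{\rm loc})$. The limit solves \eqref{sys} and has the stated continuity and bounds.

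Let $d\ge3$ and fix $\tau>0$. For large $m,m'$, join $\phi_0^m$ to $\phi_0^{m'}$ by applying $\pi$ to the following path. It runs along the heat flow to $e^{\tau\De}\phi_0^m$, then along the segment to $e^{\tau\De}\phi_0^{m'}$, and then back along the heat flow. The critical norm stays $O(\ep)$, and the $L^2$ length is
\[ \les\tau^{1/2}\sup_m\|\nab\phi_0^m\|_{L^2}+\|\phi_0^m-\phi_0^{m'}\|_{L^2}. \]
Join the velocities by a segment. Since $\tau$ is arbitrary, Lemma \ref{lin} shows that the whole sequence $(u^m,\phi^m-Q)$ is Cauchy in $L^2([0,T];L^2)$. By the two uniform properties above, it is Cauchy in $C([0,T];H^s\times H^{s+1})$.

Interlacing two sequences shows that the limit does not depend on the approximation. A diagonal argument then gives continuity of the solution map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The solution is global and smooth, and $s=0$.

\emph{(i) The map keeps a part of its energy.} By \eqref{mu}, the sum $\sum_k\|\psi_k(t)\|_{L^2}^2$ changes by $O(\ep^3)$. Since $\ep\approx\|\nab\phi_0\|_{L^2}$, we get $\inf_t\|\nab\phi(t)\|_{L^2}>0$. From here on, constants may depend on the solution.

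\emph{(ii) The velocity is close to a heat flow.} We claim that
\begin{equation}\label{close}
\int_1^\infty\big(\|\phi-Q\|_{L^\infty}+\|u-e^{t\De}u_0\|_{L^2}\big)\frac{dt}t<\infty.
\end{equation}
By \eqref{L4} and $\|\phi-Q\|_{L^\infty}^2\les\|\phi-Q\|_{L^2}\|\nab\phi\|_{L^\infty}$, we have $\phi-Q\in L^8L^\infty$.

Let $z$ be as above and let $y=\phi\cdot Q$. At times when $\|\phi-Q\|_{L^\infty}\le1$, the area form of the sphere gives
\[ F=-\nab\wedge\frac{\Im(\bar z\nab z)}{1+y}, \]
and so $\|A\|_{L^2}\les\|\phi-Q\|_{L^\infty}$. At other times this bound follows from \eqref{equiv}. Thus $A\in L^8L^2$. By maximal regularity for the heat equation, $\TT$ is bounded on $L^8L^2$, so $\TT A\in L^8L^2$. Also $\|e^{t\De}A(0)\|_{L^2}\les t^{-1/2}$, because $\widehat A$ is bounded.

It remains to treat the integral of $G$ in \eqref{h}. The paraproduct decomposition gives $\|G_k\|_{L^2}\les2^k\|Y\|^2_{\dot H^{1/2}}$, so $\|e^{\tau\De}G\|_{L^2}\les\tau^{-1/2}\|Y\|^2_{\dot H^{1/2}}$. By Fubini's theorem, its contribution to \eqref{close} is
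\[ \les\int_0^\infty t^{-1/2}\|Y(t)\|_{\dot H^{1/2}}^2dt. \]
The part with $t\le1$ is finite. On $t\ge1$, the terms $A$ and $\TT A$ lie in $L^8L^2\cap L^2\dot H^1$, and $t^{-1/2}\in L^{8/3}$, so H\"older's inequality applies. For $h$, we split the integral for each $h_k$ at $t=4^{-k}$. This gives the bound $\sum_k(\|h_k\|^2_{L^\infty L^2}+4^k\|h_k\|^2_{L^2L^2})$, which is finite by \eqref{H2}. This proves \eqref{close}.

\emph{(iii) A divergent phase.} Suppose that \eqref{scat} holds in $L^2$. As $z$ is bounded in $L^2$, the profile $e^{-it\De}z$ converges weakly to some $z_+$ with $\nab z_+=\Psi_\infty$. By (i), $z_+\ne0$.

Let $\mathcal R$ be the multiplier with symbol $i\xi_1/|\xi|$. Choose $f_0$ with $\widehat f_0\in C_c^\infty(\R^2\setminus\{0\})$ and $\langle z_+,\mathcal Rf_0\rangle\ne0$, and put $f=e^{it\De}f_0$. We have $\|\nab f\|_{L^\infty}\les t^{-1}$ and
\[ (\d_t-i\De)z=-\div(uz)+i\div\big((y-1)\nab z-z\nab y\big). \]
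The last flux is $O(|\phi-Q|^2|\nab\phi|)$, so its $L^1$ norm is $O(\|\phi-Q\|_{L^\infty})$. By \eqref{close},
\[ \frac d{dt}\langle z,f\rangle-\langle z,e^{t\De}u_0\cdot\nab f\rangle\in L^1(1,\infty). \]

Outside a region $|x|\approx t$, the $L^2$ norm of $\nab f$ decays rapidly. Inside it, the bound $|\nab u_0(x)|\les(1+|x|)^{-2}$ gives
\[ e^{t\De}u_0(x)=u_0(x)+O(t^{-3/2})=\frac{\delta\,x_1x}{2|x|^3\log t}+O\Big(\frac1{t\log^2t}\Big). \]
By the stationary phase asymptotics of $f$ at $x=2t\xi$,
\[ t\log t\ e^{t\De}u_0\cdot\nab f-\tfrac\delta4e^{it\De}\mathcal Rf_0\to0\quad\text{in }L^2. \]
Consequently
\[ \langle z(t),f(t)\rangle=\big(\tfrac\delta4\langle z_+,\mathcal Rf_0\rangle+o(1)\big)\log\log t. \]
This contradicts the boundedness of $z$ and $f$ in $L^2$.
\end{proof}

\end{document}
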